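\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{twist}{Twist Conjecture}

\newcommand{\sq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\mscr}{\mathscr}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{A short proof of the Twist Conjecture for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M\"uhlherr's Twist Conjecture, recently settled by Fioravanti, in its full relative form. Two angle-compatible Coxeter generating sets are related, up to conjugation, by elementary twists that respect every subset which the two sets already share up to conjugacy.

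The proof rests on projections between residues of a single Cayley graph. It uses no markings or hierarchies, no case analysis of finite Coxeter groups and no induction on the rank. Apart from classical facts on Coxeter groups, root systems and trees, its only input is the rigidity theorem of Caprace and M\"uhlherr for $2$--spherical systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A Coxeter group can have several Coxeter generating sets with different Coxeter matrices. The Isomorphism Problem asks for an algorithm deciding when two matrices present the same group; see \cite{Muh06} for a survey. Howlett--M\"uhlherr \cite{HM04} and Marquis--M\"uhlherr \cite{MM08} showed that it is enough to compare Coxeter generating sets $S,R\sq W$ that are \emph{angle-compatible}: whenever $s,t\in S$ generate a finite group (possibly with $s=t$), the set $\{s,t\}$ can be conjugated into $R$.

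Such pairs arise from a construction of \cite{BMMN02}. Take a nonempty irreducible subset $K\sq S$ generating a finite group, with longest element $w_K$, and let $K^\perp$ consist of the elements of $S\sm K$ that commute with $K$. Suppose that the rest of $S$ is divided into nonempty sets $X$ and $Y$ so that every product $xy$ with $x\in X$ and $y\in Y$ has infinite order. Replacing $Y$ by $w_KYw_K$ gives a new Coxeter generating set, and this operation is an \emph{elementary twist}. M\"uhlherr predicted that no other construction is needed \cite[Conjecture~2]{Muh06}.

\begin{twist}
If $S$ and $R$ are angle-compatible Coxeter generating sets of a group $W$, then finitely many elementary twists turn $S$ into a conjugate of $R$.
\end{twist}

The conjecture was first verified for particular classes: skew-angled \cite{MW02}, $2$--spherical \cite{CM07}, chordal \cite{RT08} and twist-rigid systems \cite{CP10}, systems without certain triangle subgroups \cite{Wei11}, and systems of FC-type whose twists have small rank \cite{HP18,Prz19}. The general case is due to Fioravanti \cite[Theorem~A]{Fio26}, in the following relative form. The terms are explained in Section~\ref{sect:strategy}.

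\begin{thmintro}\label{thm:main}
Any two angle-compatible Coxeter generating sets $S,R$ of a Coxeter group $W$ are twist-equivalent relative to the family $\mscr C$ of all $\{S,R\}$--compatible subsets of $W$.
\end{thmintro}

This implies that the Isomorphism Problem is decidable and that $\mathrm{Aut}(W)$ is finitely generated. Those deductions are in \cite[Appendix~A]{Fio26} and we do not repeat them.

The purpose of this article is to give a much shorter proof of Theorem~\ref{thm:main}. We start as Fioravanti does, from a small subset $\Om\sq S$ that generates a parabolic subgroup for $R$ but cannot be conjugated into $R$. The problem is then to show that the twists which improve $\Om$ can be performed on all of $S$. In \cite[Sections~4--7]{Fio26}, this is solved by arranging that $\Om$ is tucked and inflexible in all twist-equivalent generating sets, by extending the markings and hierarchies of \cite{CP10}, and by a type-by-type study of certain spherical subsets called atoms.

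None of these is needed here. We use instead that $\langle\Om\rangle$ stabilises a residue $F$ in the Cayley graph of $(W,R)$, and that $F$ lies on one side of every reflection outside $\langle\Om\rangle$. Projecting the walls of the other generators to $F$ produces smaller parabolic subgroups, and so minimality of $\Om$ strongly restricts how $\Om$ is attached to the rest of $S$. The argument is the same whether or not $S$ is of FC-type, and the main theorem of \cite{CP10} comes out as a special case.

No result of \cite{Fio26} is assumed, but several of its ideas are used: the graph $\wh S$, the normalisation $(*)$, the passage to a minimal parabolic subset, and reference systems. Proposition~\ref{prop:cliques} is \cite[Corollary~4.3(1)]{Fio26}, with a different argument for its main case. Proposition~\ref{prop:decomposition} is a form of \cite[Corollary~3.10]{Fio26} and is proved by the same method, which goes back to \cite{MT09}. Other debts are recorded where they occur.

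\section{Terminology and proof overview}\label{sect:strategy}

All Coxeter groups are finitely generated. Let $(W,S)$ be a Coxeter system, and write $m_{st}$ for the order of $st$. For $P\sq S$ we set $W_P:=\langle P\rangle$, and $P^\perp$ is the set of elements of $S\sm P$ commuting with $P$. The set $P$ is \emph{spherical} if $W_P$ is finite. Its \emph{Dynkin diagram} is the graph on $P$ joining non-commuting elements. The components of this graph are the \emph{irreducible factors} of $P$, and $P$ is \emph{irreducible} if there is exactly one.

\begin{defn}
Let $S,R\sq W$ be Coxeter generating sets.
\begin{itemize}
\item A subset of $W$ is \emph{$R$--compatible} if it is conjugate to a subset of $R$. It is \emph{$\{S,R\}$--compatible} if it is both $S$-- and $R$--compatible.
\item A subset $P\sq S$ is \emph{$R$--parabolic} if $W_P$ is conjugate to $\langle J\rangle$ for some $J\sq R$.
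\item The elementary twist given by $S=X\sqcup K\sqcup K^\perp\sqcup Y$ is \emph{relative to} a family $\mscr C$ of subsets of $W$ if each member of $\mscr C$ can be conjugated into $W_{S\sm X}$ or into $W_{S\sm Y}$.
\item $S$ and $R$ are \emph{twist-equivalent relative to $\mscr C$} if finitely many such twists turn $S$ into a conjugate of $R$.
\end{itemize}
\end{defn}

Besides textbook material, we quote three results. In the first two, roots are taken in the standard geometric representation of $(W,R)$, whose bilinear form is denoted by $(\cdot\,|\,\cdot)$. The first is \cite[Main Result~1.1]{CM07} in the form of \cite[Corollary~2.6]{CP10}, with halfspaces read as roots.

\begin{thm}[Caprace--M\"uhlherr]\label{thm:CM}
Let $J$ be a finite set of reflections of $(W,R)$ such that $(\langle J\rangle,J)$ is an infinite irreducible Coxeter system with all $m_{st}$ finite. Then the elements $s\in J$ have roots $\alpha_s$ such that $(\alpha_s|\alpha_t)\leq 0$ for $s\neq t$.
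\end{thm}

The second is the conjugacy of root bases \cite[Theorem~1.2]{HRT97}, found independently by H\'ee.

\begin{thm}[H\'ee, Howlett--Rowley--Taylor]\label{thm:HRT}
Let $(W,R)$ be irreducible, with set of simple roots $\Pi$. Let $S$ be a Coxeter generating set consisting of reflections, with roots $\alpha_s$ that form a basis of the representation and satisfy $(\alpha_s|\alpha_t)=-\cos(\pi/m_{st})$. Then $\{\alpha_s\}_{s\in S}=\pm w\Pi$ for some $w\in W$.
\end{thm}

The third is \cite[Proposition~5.5]{Deo82}, see also \cite[Section~4.10]{Dav08}. We have split each factor of the usual statement into longest elements of irreducible sets.

\begin{thm}[Deodhar]\label{thm:Deodhar}
Let $(W,S)$ be a Coxeter system, and let $J_0\sq S$ and $g\in W$ satisfy $gJ_0g^{-1}\sq S$. Then $g=w_{K_m}\cdots w_{K_1}$ for irreducible spherical sets $K_i\sq S$ such that, setting $J_i:=w_{K_i}J_{i-1}w_{K_i}$, we have $J_{i-1}\sq K_i\cup K_i^\perp$ for all $i$.
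\end{thm}

From now on, $S$, $R$ and $\mscr C$ are as in Theorem~\ref{thm:main}. The sets $S$ and $R$ define the same reflections \cite[Appendix~A]{CP10}.

\begin{rmk}\label{rmk:preserved}
Let $S'$ be obtained from $S=X\sqcup K\sqcup K^\perp\sqcup Y$ by an elementary twist relative to $\mscr C$. The group $W$ is an amalgam of $W_{S\sm X}$ and $W_{S\sm Y}$, and no product $xy$ with $x\in X$ and $y\in Y$ is conjugate into a factor. So a subset of $S$ lying in $\mscr C$ misses $X$ or $Y$, and all members of $\mscr C$ are $S'$--compatible. Likewise, spherical subsets of $S'$ are $S$--compatible, so $S'$ and $R$ are angle-compatible.
\end{rmk}

\smallskip
{\bf Proof sketch.} The family of $\{S',R\}$--compatible sets is determined by the subsets of $R$ in it, and by Remark~\ref{rmk:preserved} it can only grow under twists relative to it. A twist relative to a larger family is also relative to $\mscr C$. We may therefore twist $S$ until this family is maximal. Writing $\mscr T$ for the set of generating sets twist-equivalent to $S$ relative to $\mscr C$, we assume for the rest of the article that:
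\begin{itemize}
\item[$(*)$] if $S'\in\mscr T$, then $\mscr C$ is exactly the family of $\{S',R\}$--compatible sets.
\end{itemize}
All members of $\mscr T$ now play the same role, and $S$ will denote any of them.

Let $\wh S$ be the graph with vertex set $S$ whose edges are the two-element subsets of $S$ lying in $\mscr C$, and let $\wh P$ be the subgraph induced on $P\sq S$. For subsets of $S$, the words \emph{adjacent}, \emph{connected}, \emph{path} and \emph{clique} refer to $\wh S$. If $s\neq t$ are not adjacent, then $m_{st}=\infty$ by angle-compatibility. For $Z\sq S$, let $\partial Z$ be the set of vertices outside $Z$ that are adjacent to a vertex of $Z$.

\begin{prop}\label{prop:cliques}
Every clique of $\wh S$ lies in $\mscr C$.
\end{prop}

So we must show that $S$ is a clique. All geometry takes place in the Cayley graph of $(W,R)$, on which $W$ acts on the left. Its vertices are called \emph{chambers}, and the cosets $c\langle J\rangle$ with $J\sq R$ are called \emph{residues}. For $P\sq S$, a \emph{$P$--residue} is a residue with stabiliser $W_P$. One exists if and only if $P$ is $R$--parabolic.

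\begin{defn}
Consider all pairs $(S,\Om)$ where $S\in\mscr T$ and $\Om\sq S$ is $R$--parabolic and not a clique. Such a pair is \emph{critical} if $|\Om|$ is as small as possible. A critical pair is a \emph{bowtie} if $\Om=A\cup B$ for two cliques $A,B$ such that some $A$--residue meets some $B$--residue.
\end{defn}

In a critical pair, every proper $R$--parabolic subset of $\Om$ is a clique.

\smallskip
{\bf The first step.} If there are no bowties, then the only obstacles to extending a twist from $\Om$ to $S$ are vertices adjacent to all of $\Om$. These turn out to commute with the twists that we need, and a Nielsen reduction then produces a bowtie after all.

\begin{thm}\label{thm:step_one}
If there is a critical pair, then there is a bowtie.
\end{thm}

\smallskip
{\bf The second step.} In a bowtie, minimality forces each of the two cliques to have just one vertex outside the other. What remains is a choice of orientation for each spherical irreducible factor of their intersection. The two cliques either agree on it, or can be made to agree by a twist.

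\begin{thm}\label{thm:step_two}
There are no bowties.
\end{thm}

\smallskip
{\bf Concluding the proof.} The three statements combine as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $(*)$. By Theorems~\ref{thm:step_one} and~\ref{thm:step_two}, there is no critical pair. As $S$ is $R$--parabolic, it must be a clique. By Proposition~\ref{prop:cliques}, a conjugate of $S$ is contained in $R$, and it equals $R$ because it generates $W$.
\end{proof}

Section~\ref{sect:residues} sets up the geometry. Section~\ref{sect:splittings} proves Proposition~\ref{prop:cliques} and describes the twists that we use, and Section~\ref{sect:mirror} contains two lemmas needed to perform them. Theorems~\ref{thm:step_one} and~\ref{thm:step_two} are proved in Sections~\ref{sect:folding} and~\ref{sect:bowties}, which are independent of each other.

\section{Residues}\label{sect:residues}

\subsection{Generalities}

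Each reflection $r$ divides the chambers into two convex \emph{sides}, which correspond to its two roots. We also call reflections \emph{walls}. A wall \emph{crosses} a set of chambers that meets both its sides, and it \emph{separates} two sets lying on opposite sides. A geodesic from $c$ to $gc$ crosses the walls separating these chambers once each, and no others; in particular $g$ is a product of these walls.

Let $\Ch(r)$ be the set of chambers $c$ joined to $rc$ by an edge. For $P\sq S$, a \emph{$P$--chamber} is a chamber in $\bigcap_{s\in P}\Ch(s)$. One exists if and only if $P\in\mscr C$, and its $W_P$--orbit is then a $P$--residue. The \emph{support} $\supp(w)$ is the smallest $P\sq S$ with $w\in W_P$. Thus supports refer to $S$, while chambers refer to $R$.

The following facts are standard, see \cite[Chapters~2, 3 and~5]{AB08} and \cite[Chapters~4 and~5]{Dav08}. We often use (F2) and (F3) without mention.

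\begin{enumerate}
\setlength\itemsep{.3em}
\item[(F1)] For distinct walls $r,r'$, the product $rr'$ has finite order if and only if each side of $r$ meets each side of $r'$. Otherwise the walls are \emph{parallel}. In that case $\Ch(r')$ lies on one side of $r$ and $\Ch(r)$ lies on one side of $r'$, and the roots of these two sides have product at most $-1$.
\item[(F2)] A residue $F$ is convex and is an orbit of its stabiliser. The walls crossing $F$ are those in the stabiliser. There is a nearest-point projection $\pi_F$ to $F$, and a wall $r$ crossing $F$ never separates $c$ from $\pi_F(c)$. For such $r$ we have $\pi_F(\Ch(r))\sq\Ch(r)$.
\item[(F3)] If $E$ and $F$ are residues, then $\pi_F(E)$ is a residue whose stabiliser is the intersection of the stabilisers of $E$ and $F$. If $E$ meets $F$, then $\pi_F(E)=E\cap F$. If not, some wall separates $E$ from $F$.
\item[(F4)] If a $P$--residue meets a $Q$--residue, then both lie in one $(P\cup Q)$--residue.
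\item[(F5)] Let $P\sq S$ lie in $\mscr C$. Every $P$--residue $F$ contains a $P$--chamber $p$, and $g\mapsto gp$ identifies the Cayley graph of $(W_P,P)$ with $F$. The $P$--chambers of $F$ are the chambers $w_{K_1}\cdots w_{K_m}p$, where the $K_i$ are distinct spherical irreducible factors of $P$. So, for each irreducible factor $K$, two $P$--chambers of $F$ are separated by all walls in $W_K$ or by none.
\item[(F6)] The supports of reflections are exactly the irreducible subsets of $S$. For a reflection $r$ and $z\in S$, the supports of $r$ and $zrz$ differ at most in $z$. If $z\notin P$, then $W_P\cap zW_Pz=W_{P\cap z^\perp}$. In particular, if $z\notin\supp(r)$, then either $z\in\supp(r)^\perp$ or $z\in\supp(zrz)$.
\end{enumerate}

\begin{lem}\label{lem:position}
Let $L\sq A\sq S$, let $p$ be an $A$--chamber, and let $E\sq W_Ap$ be an $L$--residue.
\begin{enumerate}
\item If $\pi_E(p)=gp$, then $g^{-1}Lg\sq A$ and $g$ is a product of walls separating $p$ from $E$.
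\item If $|A\sm L|=1$, then $E$ contains an $A$--chamber.
\end{enumerate}
\end{lem}
\begin{proof}
By (F2), $gp$ is an $L$--chamber and the walls separating it from $p$ do not cross $E$. The walls $r\in W_A$ with $gp\in\Ch(r)$ form the set $gAg^{-1}$, so (1) follows.

For (2), assume $p\notin E$. In the Tits cone of $(W_A,A)$, the residues $E$ and $W_Lp$ correspond to the two opposite rays of the line fixed by $W_L$. Hence every wall in $W_A\sm W_L$ separates $p$ from $E$, and there are only finitely many such walls. All of them lie in $W_K$, where $K$ is the irreducible factor of $A$ containing $A\sm L$. An infinite irreducible Coxeter group has infinitely many reflections outside each proper parabolic subgroup \cite[Proposition~4.2]{Deo82}, so $K$ is spherical. No wall separates the $A$--chamber $w_Kp$ from $E$, so $w_Kp\in E$.
\end{proof}

\subsection{Projecting connected sets}

For $Z\sq S$, write $\Ch(Z):=\bigcup_{z\in Z}\Ch(z)$. The next lemma is the observation behind the moves M1 and M2 of \cite{CP10}.

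\begin{lem}\label{lem:side}
Let $Z\sq S$ be connected. Let $r$ be a wall whose support is disjoint from $Z$ and contains an element $y$ with $m_{yz}=\infty$ for all $z\in Z$. Then $r$ is parallel to all elements of $Z$, and $\Ch(Z)$ lies on one side of $r$. This side also contains $u\Ch(Z)$ for every $u\in\partial Z\sm\{y\}$.
\end{lem}
\begin{proof}
Given $z\in Z$, let $J$ be the set of $s\in S\sm\{z\}$ with $m_{sz}<\infty$. In the amalgam $W=W_{S\sm\{z\}}*_{W_J}W_{J\cup\{z\}}$, the elements $r$ and $z$ lie in different factors and outside $W_J$. So they are parallel, and $\Ch(z)$ lies on one side of $r$. This side does not depend on $z$, because $\Ch(z)$ meets $\Ch(z')$ when $z$ and $z'$ are adjacent.

The wall $uru$ satisfies the same hypotheses, so $u\Ch(Z)$ also lies on one side of $r$. Take $c\in\Ch(Z)\cap\Ch(u)$. The only wall separating $c$ from $uc$ is $u$, and $u\neq r$.
\end{proof}

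\begin{lem}\label{lem:shadow}
Let $F$ be a $P$--residue and let $Z\sq S\sm P$ be nonempty and connected. Then $\pi_F(\Ch(Z))$ is contained in a $(P\cap\partial Z)$--residue. In particular, $P\cap\partial Z$ is $R$--parabolic.
\end{lem}
\begin{proof}
Set $Q:=P\cap\partial Z$ and take $c\in\pi_F(\Ch(Z))$. Lemma~\ref{lem:side} applies to every wall in $W_P\sm W_Q$. So only walls in $W_Q$ can separate $c$ from another chamber of $\pi_F(\Ch(Z))$, or from $uc$ with $u\in Q$. It follows that the orbit $W_Qc$ contains $\pi_F(\Ch(Z))$ and spans a connected subgraph. Hence $W_Qc=c\langle J\rangle$ with $J=R\cap c^{-1}W_Qc$.
\end{proof}

\section{Splittings}\label{sect:splittings}

\subsection{Visual decompositions}

A \emph{visual decomposition} of $\Om\sq S$ is a finite tree $\mc F$ with a \emph{piece} $\Om_v\sq\Om$ for each vertex $v$, such that the pieces containing any given element of $\Om$ span a nonempty subtree, and each edge of $\wh\Om$ lies in a piece. By Helly's lemma for trees, each clique of $\wh\Om$ then lies in a piece. An edge $[v,w]$ of $\mc F$ is labelled by $\Om_v\cap\Om_w$, and every path in $\wh\Om$ between pieces on opposite sides of this edge meets its label. The Coxeter presentation shows that $W_\Om$ is the fundamental group of the corresponding tree of groups.

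If $F$ is an $\Om$--residue and $c\in F$, then $R_\Om:=cRc^{-1}\cap W_\Om$ is a Coxeter generating set of $W_\Om$. By (F2), every subset of $\Om$ lying in $\mscr C$ is conjugate into $R_\Om$ by an element of $W_\Om$.

\begin{prop}\label{prop:decomposition}
If $\Om\sq S$ is $R$--parabolic and not a clique, then it has a visual decomposition whose pieces are proper $R$--parabolic subsets of $\Om$, none contained in another.
\end{prop}
\begin{proof}
Consider actions of $W_\Om$ on trees without inversions, and call a subset of $W_\Om$ \emph{elliptic} if it fixes a vertex. Say that a tree is \emph{admissible} if the edges of $\wh\Om$ are elliptic and $W_\Om$ is not. Take $u\in\Om$ not adjacent to all other elements of $\Om$. The two pieces $\Om\sm\{u\}$ and $\{u\}\cup(\Om\cap\partial\{u\})$ give an admissible tree.

Let $T$ be admissible and let $\Sigma$ be $\Om$ or $R_\Om$. Choose a finite subtree $\mc F\sq T$ containing a fixed vertex of each elliptic subset of $\Sigma$, and let $\Sigma_v$ be the set of elements of $\Sigma$ fixing $v\in\mc F$. As finite groups are elliptic, $W_\Om$ is the fundamental group of the tree of groups on $\mc F$ with vertex groups $\langle\Sigma_v\rangle$. Let $T'$ be its Bass--Serre tree. Subgroups that are elliptic in $T'$ are elliptic in $T$, and subsets of $\Sigma$ that are elliptic in $T$ are elliptic in $T'$. So $T'$ is admissible. When $\Sigma=\Om$, the sets $\Sigma_v$ form a visual decomposition.

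Repeat this, using $\Om$ and $R_\Om$ alternately. The families of elliptic subgroups decrease and have finitely many possible values, so they stabilise. We get a visual decomposition of $\Om$ whose tree has the same elliptic subgroups as a tree built from $R_\Om$. Contract edges until no piece is contained in another. Each piece then generates a group fixing a single vertex, hence a maximal elliptic subgroup. This is a proper subgroup of $W_\Om$ and a vertex group of the other tree, so the piece is $R$--parabolic.
\end{proof}

\subsection{Cliques}

\begin{proof}[Proof of Proposition~\ref{prop:cliques}]
Let $\Om$ be a minimal $R$--parabolic subset containing the given clique. By Proposition~\ref{prop:decomposition}, $\Om$ is a clique. We show that $\Om\in\mscr C$.

Choose a root $\alpha_s$ of $(W,R)$ for each $s\in\Om$. All pairs in $\Om$ are $R$--compatible, so $(\alpha_s|\alpha_t)=\pm\cos(\pi/m_{st})$. We claim that the roots can be chosen with $(\alpha_s|\alpha_t)\leq0$ for all $s\neq t$. The obstruction is a class in the first cohomology of the Dynkin diagram of $\Om$ with coefficients in $\mathbb Z/2$. It is therefore enough to make such a choice on each chordless cycle of this diagram. If all $m_{st}$ on the cycle are finite, then Theorem~\ref{thm:CM} does so.

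Otherwise, write the cycle as $a,x_1,\dots,x_m,b$ with $m_{ab}=\infty$. Let $\alpha_a,\alpha_b$ be the roots of the sides containing some $\{a,b\}$--chamber, so that $(\alpha_a|\alpha_b)=-1$. Let $w\in\langle x_1,\dots,x_m\rangle$. By Lemma~\ref{lem:side} with $Z=\{a\}$ and $r=w^{-1}bw$, the sets $w\Ch(a)$ and $wx_i\Ch(a)$ lie on the same side of $b$. Hence every $w\Ch(a)$ lies on the side given by $\alpha_b$. By symmetry, $\Ch(b)$ lies on the side given by $w\alpha_a$. So $(w\alpha_a|\alpha_b)\leq-1$ by (F1). Now choose the $\alpha_{x_i}$ so that consecutive roots along $a,x_1,\dots,x_m$ have negative product. Then $x_m\cdots x_1\alpha_a=\alpha_a+\sum\lambda_i\alpha_{x_i}$ with all $\lambda_i>0$, and
\[ -1\geq(x_m\cdots x_1\alpha_a\,|\,\alpha_b)=-1+\lambda_m(\alpha_{x_m}|\alpha_b). \]
Thus $(\alpha_{x_m}|\alpha_b)\leq0$, which proves the claim.

The roots of a generating set of reflections always span the geometric representation. Applying this to both $(W_\Om,R_\Om)$ and $(W_\Om,\Om)$, we see that $|\Om|=|R_\Om|$ and that the $\alpha_s$ are a basis of the representation of $(W_\Om,R_\Om)$. Theorem~\ref{thm:HRT}, applied to each irreducible component of its root system, shows that $\Om$ is conjugate to $R_\Om$.
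\end{proof}

\subsection{Generalised twists}

The following is a relative version of the generalised twists of \cite{MRT07,RT08}. We refer to it as \emph{twisting $Y$ by $g$}.

\begin{lem}\label{lem:twist}
Let $Y\sq S$ and $g\in W_{S\sm Y}$ satisfy $g(\partial Y)g^{-1}\sq S$, and set $S':=(S\sm Y)\cup gYg^{-1}$.
\begin{enumerate}
\item We have $S'\in\mscr T$. The edges of $\wh{S'}$ are the edges of $\wh S$ missing $Y$ and the $g$--conjugates of the edges meeting $Y$.
\item If $(S,\Om)$ is critical and $g\in W_{\Om\sm Y}$, then $(S',\Om')$ is critical, where $\Om':=(\Om\sm Y)\cup g(\Om\cap Y)g^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $X:=S\sm Y$ and $J:=\partial Y$. By Theorem~\ref{thm:Deodhar} for $(W_X,X)$ and induction, it suffices to prove (1) when $g=w_K$, where $K\sq X$ is irreducible spherical and $J\sq K\cup K^\perp$. No edge joins $X\sm(K\cup K^\perp)$ to $Y\sm K^\perp$. If one of these two sets is empty, then $S'$ is conjugate to $S$. Otherwise $S'$ comes from an elementary twist, which is relative to $\mscr C$ since each member of $\mscr C$ is conjugate to a clique. So $S'\in\mscr T$.

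The group $W$ is the amalgam of $W_X$ and $gW_{Y\cup J}g^{-1}$ over $gW_Jg^{-1}$, and each member of $\mscr C$ is conjugate into a factor. So no edge of $\wh{S'}$ joins $X\sm gJg^{-1}$ to $gYg^{-1}$. This gives the list of edges, as $\mscr C$ is invariant under conjugation.

In (2), the set $\Om'$ generates $W_\Om$ and has the same size as $\Om$. By (1), it spans as many edges as $\Om$, so it is not a clique.
\end{proof}

\section{Mirror images}\label{sect:mirror}

To apply Lemma~\ref{lem:twist}, we need to know that certain generators commute with $g$. We detect this by projecting the mirror image of a residue back to the residue. For a $P$--residue $G$ and $z\in S\sm P$, set
\[ G^z:=\pi_G(zG). \]
By (F3) and (F6), this is a $(P\cap z^\perp)$--residue.

\begin{lem}\label{lem:mirror}
If $P$ is a clique, then $G^z$ contains a $D$--chamber, where $D:=P\cap\partial\{z\}$.
\end{lem}
\begin{proof}
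The clique $D\cup\{z\}$ has a residue $H$ by Proposition~\ref{prop:cliques}. By Lemma~\ref{lem:position}(2), the $D$--residue $\pi_H(G)$ contains a $(D\cup\{z\})$--chamber $q$. We show that the $D$--chamber $\pi_G(q)$ lies in $G^z$. If not, some wall $r\in W_P$ separates $q$ from $zG$. As $r\neq z$, it separates $zq$ from $zG$ as well.

If $r\in W_D$, then $zrz$ crosses $H$ and separates $q$ from $G$, which contradicts $q\in\pi_H(G)$. If $r\notin W_D$, then $r$ is parallel to $z$ by Lemma~\ref{lem:side}. Since $\Ch(r)$ meets $G$, it lies on the side of $z$ containing $G$. The other side of $z$ is convex and misses $\Ch(r)$, so $r$ does not cross it. But it contains $zG$ and one of $q$ and $zq$, a contradiction.
\end{proof}

\begin{lem}\label{lem:meet}
Let $A,B\sq\Om\sq S$, and let $F_A$ and $F_B$ be an $A$-- and a $B$--residue inside an $\Om$--residue $F$. Let $Z\sq S\sm A$ be a connected set that meets $B$ and satisfies $A\cap\partial Z\sq B$. Then $F_A^z$ meets $\pi_{F_A}(F_B)$ for every $z\in\partial Z\sm\Om$.
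\end{lem}
\begin{proof}
Otherwise a wall $r$ separates these two residues. It lies in $W_A$, but not in $W_{A\cap B}$ or $W_{A\cap z^\perp}$, and it separates $F_B$ from $zF_A$. By (F6) we have $zrz\notin W_\Om$, so $r$ does not cross $zF$. Hence $r$ separates $F_B$ from $zF_B$. As $F_B$ meets $\Ch(Z)$, this contradicts Lemma~\ref{lem:side}, applied with $u=z$ and any $y\in\supp(r)\sm B$.
\end{proof}

\section{Folding}\label{sect:folding}

This section proves Theorem~\ref{thm:step_one}. Throughout it, we suppose for a contradiction that critical pairs exist and that none of them is a bowtie. Let $(S,\Om)$ be a critical pair, $F$ an $\Om$--residue, and $U$ the set of vertices of $S\sm\Om$ that are adjacent to every element of $\Om$.

\begin{lem}\label{lem:outside}
If $Z\sq S\sm(\Om\cup U)$ is connected, then $\Om\cap\partial Z$ is a clique.
\end{lem}
\begin{proof}
Let $Z$ be a minimal counterexample. By Lemma~\ref{lem:shadow} and criticality, $\Om\sq\partial Z$. As $Z$ misses $U$, it has at least two elements. Divide it into nonempty connected sets $Z_1$ and $Z_2$. The sets $\Om\cap\partial Z_i$ are cliques covering $\Om$. Since $\Ch(Z_1)$ meets $\Ch(Z_2)$, their residues given by Lemma~\ref{lem:shadow} meet. So $(S,\Om)$ is a bowtie, contrary to our assumption.
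\end{proof}

\subsection{Blocks and hinges}

By criticality, the pieces given by Proposition~\ref{prop:decomposition} are cliques. So they are exactly the maximal cliques of $\wh\Om$, which we call \emph{blocks}. Let $k\geq0$ be the largest size of the intersection of two distinct blocks. A \emph{hinge} is a clique of $\wh\Om$ with $k$ elements, and two distinct blocks are \emph{neighbours} if they share a hinge.

The blocks containing a hinge $L$ span a subtree of the decomposition in which every edge is labelled $L$. Whenever this subtree has an edge, replace it by a star with a new centre $o_L$ whose piece is $L$. The result is still a visual decomposition; let $T$ be its Bass--Serre tree. Denote by $v_A$ the vertex of a block $A$. The translates of the $v_A$ are \emph{block vertices} and those of the $o_L$ are \emph{hinge vertices}.

A \emph{reference system} is a choice of an $A$--chamber $p_A\in F$ for each block $A$. Given one, set $F_A:=W_Ap_A$ and $\pi_A:=\pi_{F_A}$. For a block vertex $v=hv_A$ with $h\in W_\Om$, set $F_v:=hF_A$ and $\pi_v:=\pi_{F_v}$. The vertex $v$ and the residue $F_v$ have the same stabiliser $W_v$.

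For a hinge $L$, let $T^L$ be the subtree fixed by $W_L$. Stabilisers of edges and of hinge vertices are parabolic subgroups of $(W_\Om,\Om)$ of rank at most $k$, so in $T^L$ they all equal $W_L$. Hence block and hinge vertices alternate in $T^L$, and $W_u\cap W_v=W_L$ for distinct block vertices $u,v\in T^L$. The second item below is an analogue of Behrstock's inequality \cite{Beh06}.

\begin{lem}\label{lem:tree}
Let $L$ be a hinge.
\begin{enumerate}
\item A wall separating two $L$--residues of $F$ crosses $F_v$ for some block vertex $v\in T^L$.
\item If $u,v\in T^L$ are distinct block vertices and $E$ is an $L$--residue, then $\pi_u(E)=\pi_u(F_v)$ or $\pi_v(E)=\pi_v(F_u)$.
\end{enumerate}
\end{lem}
\begin{proof}
A wall $r$ as in (1) lies in $W_\Om\sm W_L$. Each $l\in L$ crosses both residues, so $\langle l,r\rangle$ is finite by (F1). By Helly's lemma, $L\cup\{r\}$ fixes a vertex of $T$, and this must be a block vertex.

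The four projections in (2) are $L$--residues, so any two are equal or disjoint. If both equalities fail, then a wall $r\in W_u\sm W_L$ separates $E$ from $F_v$, and a wall $r'\in W_v\sm W_L$ separates $E$ from $F_u$. The sides of $r$ and $r'$ have four intersections. Three of them meet $F_u\cup F_v$ and the fourth contains $E$. So $\langle r,r'\rangle$ is finite and $L\cup\{r,r'\}$ fixes a vertex. But $L\cup\{r\}$ fixes only $u$, and $L\cup\{r'\}$ fixes only $v$.
\end{proof}

\subsection{Reducing complexity}

For a hinge $L$, let $\mc N(L)$ be the set of walls outside $W_L$ that separate $p_A$ from $p_B$ for some blocks $A,B\supseteq L$. The \emph{complexity} is $\sum_L|\mc N(L)|$, summed over all hinges. Choose the critical pair, the residue $F$ and the reference system so that the complexity is least possible. Minimising a complexity over a twist class is also the strategy of \cite{HP18}, and our reduction is modelled on folds of graphs \cite{Sta83}.

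\begin{prop}\label{prop:fold}
If $A$ and $B$ are neighbours, then $\pi_A(F_B)=W_{A\cap B}\,p_A$.
\end{prop}
\begin{proof}
Fix $A$. For each neighbour $B$, set $L_B:=A\cap B$, and let $E_B$ be the $L_B$--residue $\pi_A(F_B)$. The edge $[o_{L_B},v_B]$ shows that every path in $\wh\Om$ from $B$ to $A$, or from $B$ to another neighbour of $A$, meets $L_B$.

\smallskip
{\bf Claim.} \emph{There is an $A$--chamber $p\in F_A$ such that every wall separating $p$ from some $E_B$ commutes with $U$.}

\smallskip\noindent
\emph{Proof of claim.}
Let $z\in U$. The residue $F_A^z$ contains an $A$--chamber $p^z$ by Lemma~\ref{lem:mirror}. It meets each $E_B$ by Lemma~\ref{lem:meet}, applied with $Z=B\sm A$. So every wall separating $p^z$ from some $E_B$ commutes with $z$.

For each irreducible factor $K$ of $A$ that does not commute with $U$, pick $z_K\in U\sm K^\perp$. By (F5), we can choose $p$ so that, for all these $K$, no wall in $W_K$ separates $p$ from $p^{z_K}$. Suppose that a wall $r$ separates $p$ from $E_B$ and does not commute with some $z\in U$. Let $K$ be the irreducible factor of $A$ with $r\in W_K$; then $K\not\sq L_B$ and $z\notin K^\perp$. The wall $r$ separates $p^z$ from $p$, hence from $p^{z_K}$. By (F5), so does a wall $r'$ with support $K$. As $r'$ does not cross $E_B$, it separates $E_B$ from $p^z$ or from $p^{z_K}$. So $r'$ commutes with $z$ or $z_K$, contradicting (F6).
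\hfill$\blacksquare$

\smallskip
Write $\pi_{E_B}(p)=g_Bp$. The element $g_B\in W_A$ depends only on $E_B$. By Lemma~\ref{lem:position}(1), it commutes with $U$ and satisfies $g_B^{-1}L_Bg_B\sq A$. Let $Y_B$ be the component of $\wh S\sm(A\cup U)$ containing $B\sm A$. By Lemma~\ref{lem:outside}, a path in $\wh S\sm U$ with endpoints in $\Om$ remains a path when its vertices outside $\Om$ are deleted. So the $Y_B$ are distinct, and $\partial Y_B\sq L_B\cup U$. By Lemma~\ref{lem:twist}, we can twist each $Y_B$ in turn by $g_B^{-1}$, obtaining a critical pair $(S',\Om')$.

The graph $\wh{\Om'}$ arises from $\wh\Om$ by detaching each $\Om\cap Y_B$ from $L_B$ and reattaching it along $g_B^{-1}L_Bg_B$. Thus the blocks of $\Om'$ correspond to those of $\Om$, the number $k$ is unchanged, and the neighbours of $A$ are the blocks $g_B^{-1}Bg_B$. Define a new reference system as follows. The block $A$ gets the chamber $p$. If a block $C$ meets $Y_B$, then $g_B^{-1}Cg_B$ gets $g_B^{-1}p_C$. All other blocks keep their chambers.

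A hinge not contained in $A$ meets exactly one component of $\wh\Om\sm A$, and it moves together with all blocks containing it. Its contribution to the complexity is unchanged.

It remains to consider hinges in $A$. Let $\mc N_B$ be the set of walls separating $F_A$ from $p_B$. For a hinge $L\sq A$, the set $\mc N(L)\sm W_A$ is the union of the $\mc N_B$ with $L_B=L$. Moreover,
\begin{equation}\label{eq:disjoint}
\text{if $L_B=L_C$ and $\mc N_B\cap\mc N_C\neq\emptyset$, then $E_B=E_C$.}
\end{equation}
Indeed, set $L:=L_B$. A wall in both sets separates $F_A$ from the $L$--residues $W_Lp_B$ and $W_Lp_C$. By Lemma~\ref{lem:tree}(1), it crosses $F_v$ for a block vertex $v\neq v_A$ of $T^L$. So $\pi_v(W_Lp_B)\neq\pi_v(F_A)$, and Lemma~\ref{lem:tree}(2) gives $E_B=\pi_A(W_Lp_B)=\pi_A(F_v)$. The same holds for $C$.

Both $g_Bp$ and $\pi_A(p_B)$ lie in $E_B$, so the walls outside $W_{L_B}$ separating $g_Bp$ from $p_B$ are exactly those in $\mc N_B$. Hence, after twisting, the set attached to a hinge $L'\sq A$ is the union of the sets $g_B^{-1}\mc N_Bg_B$ with $g_B^{-1}L_Bg_B=L'$. Group the neighbours according to $E_B$, which determines $L_B$ and $g_B$. The new total contribution of the hinges in $A$ is then at most
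\[ \sum_E\Big|\bigcup_{E_B=E}\mc N_B\Big|=\sum_{L\sq A}|\mc N(L)\sm W_A| , \]
where the equality holds by \eqref{eq:disjoint}. As the complexity was minimal, $\mc N(L)\cap W_A=\emptyset$ for all hinges $L\sq A$. So only walls in $W_{L_B}$ separate $p_A$ from $\pi_A(p_B)\in E_B$, and $p_A\in E_B$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:step_one}]
Consider an edge $[v,o]=h[v_A,o_L]$ of $T$ joining a block vertex to a hinge vertex, and set $E(v,o):=hW_Lp_A\sq F_v$. Distinct edges at $v$ give distinct residues. By Proposition~\ref{prop:fold}, we have $\pi_v(F_u)=E(v,o)$ for every block vertex $u\neq v$ adjacent to $o$.

Now fix neighbours $A$ and $B$, and set $L:=A\cap B$. We claim that
\begin{equation}\label{eq:pingpong}
\pi_{v_0}(F_{v_n})=E(v_0,o_0)
\end{equation}
for every geodesic $v_0,o_0,v_1,o_1,\dots,v_n$ in $T^L$ between distinct block vertices. We have just seen this for $n=1$. For $n\geq2$, induction gives
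\[ \pi_{v_1}(F_{v_n})=E(v_1,o_1)\neq E(v_1,o_0)=\pi_{v_1}(F_{v_0}). \]
An $L$--residue in $F_{v_n}$ has the same projections to $F_{v_0}$ and $F_{v_1}$ as $F_{v_n}$ does. So Lemma~\ref{lem:tree}(2) yields $\pi_{v_0}(F_{v_n})=\pi_{v_0}(F_{v_1})$, proving \eqref{eq:pingpong}.

Suppose that a wall separates $F_A$ from $F_B$. By Lemma~\ref{lem:tree}(1), it crosses $F_v$ for some block vertex $v\in T^L\sm\{v_A,v_B\}$, so $\pi_v(F_A)\neq\pi_v(F_B)$. Since $v_A$ and $v_B$ are both adjacent to $o_L$, the geodesics from $v$ to them start with the same edge. This contradicts \eqref{eq:pingpong}.

So $F_A$ meets $F_B$. By (F4), the set $A\cup B$ is $R$--parabolic. It is not a clique, so it equals $\Om$, and $(S,\Om)$ is a bowtie. This is the required contradiction.
\end{proof}

\section{Bowties}\label{sect:bowties}

We finish by proving Theorem~\ref{thm:step_two}. Suppose that $(S,\Om)$ is a bowtie. Among all ways of writing $\Om=A\cup B$ with cliques having residues $F_A$ and $F_B$ that meet, choose one maximising $|A|+|B|$. Set $L:=A\cap B$, and let $E$ be the $L$--residue $F_A\cap F_B$. By (F4), $F_A$ and $F_B$ lie in one $\Om$--residue. Both $A\sm L$ and $B\sm L$ are nonempty, as $\Om$ is not a clique.

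\subsection{The shape of a bowtie}

\begin{lem}\label{lem:no_edges}
No edge joins $A\sm L$ to $B\sm L$.
\end{lem}
\begin{proof}
Suppose that $a\in A\sm L$ is adjacent to an element of $B\sm L$, and set $D:=B\cap\partial\{a\}$. By Lemma~\ref{lem:shadow}, $\pi_{F_B}(\Ch(a))$ lies in a $D$--residue. This residue meets $F_A$, because $\Ch(a)$ meets $F_A$ and $\pi_{F_B}(F_A)\sq F_A$. So $A\cup D$ has a residue containing $F_A$. By maximality, $A\cup D$ is not a clique, so it equals $\Om$. Thus $a$ is adjacent to all of $B\sm L$. The same holds with $A$ and $B$ exchanged, so one edge would force $\Om$ to be a clique.
\end{proof}

\begin{lem}\label{lem:one_vertex}
We have $|A\sm L|=|B\sm L|=1$.
\end{lem}
\begin{proof}
By symmetry, it suffices to rule out $|A\sm L|\geq2$, which we now assume. Call $D\sq A$ \emph{tight} if $D\not\sq L$ and some $D$--residue meets $E$. In that case $D\cup B$ is $R$--parabolic by (F4), and it is not a clique. So every tight set contains $A\sm L$.

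\smallskip
{\bf Claim.} \emph{Let $D$ be tight, let $G$ be a $D$--residue, and let $z\in S\sm D$ be adjacent to some $x\in A\sm L$. If $G^z$ meets $E$, then $D\cap z^\perp$ is tight.}

\smallskip\noindent
\emph{Proof of claim.}
By Lemma~\ref{lem:mirror}, $G^z$ meets an $\{x\}$--residue. So $(D\cap z^\perp)\cup\{x\}$ is tight by (F4), and it contains $A\sm L$. Since $|A\sm L|\geq2$, we get $D\cap z^\perp\not\sq L$.
\hfill$\blacksquare$

\smallskip
Let $M$ be the union of the irreducible factors of $A$ that meet $A\sm L$. Every tight set contains $M$. To see this, let $D$ be a minimal tight set, with a residue $G$ meeting $E$. Each $l\in A\sm D$ lies in $L$, so $lG$ meets $E$. As $\pi_G(E)\sq E$, the residue $G^l$ meets $E$ too. By the claim and minimality, $l$ commutes with $D$. So $D$ is a union of irreducible factors of $A$, and $M\sq D$.

Let $Y$ be the component of $\wh S\sm\big(A\cup(M^\perp\sm\Om)\big)$ containing $B\sm L$. Suppose that some vertex of $Y$ is adjacent to an element of $A\sm L$. Follow a path in $Y$ from $B\sm L$ up to the first such vertex $z$, and let $Z$ be the set of earlier vertices. By Lemma~\ref{lem:no_edges}, $Z$ is nonempty and $z\notin\Om$. By Lemma~\ref{lem:meet}, $F_A^z$ meets $E$. The claim shows that $A\cap z^\perp$ is tight, so $z\in M^\perp\sm\Om$, which contradicts $z\in Y$. Hence $\partial Y\sq L\cup M^\perp$.

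Take an $A$--chamber $p\in F_A$ and write $\pi_E(p)=gp$. All walls in $W_A\sm W_L$ lie in $W_M$, so Lemma~\ref{lem:position}(1) gives $g\in W_M$ and $g^{-1}Lg\sq A$. We can therefore twist $Y$ by $g^{-1}$, obtaining a critical pair with $\Om'=A\cup g^{-1}Bg$. Pick $a\in A\sm g^{-1}Lg$. The residues $\{p,ap\}$ and $g^{-1}F_B$ both contain $p$, so $\{a\}\cup g^{-1}Bg$ is $R$--parabolic. It is a proper subset of $\Om'$, and it is not a clique by Lemma~\ref{lem:twist}(1). This is a contradiction.
\end{proof}

\subsection{Matching the two chambers}

\begin{proof}[Proof of Theorem~\ref{thm:step_two}]
By Lemma~\ref{lem:one_vertex}, we have $A=L\cup\{a\}$ and $B=L\cup\{b\}$. By Lemma~\ref{lem:position}(2), $E$ contains an $A$--chamber $p$ and a $B$--chamber $q$. By (F5), $q=w_{K_1}\cdots w_{K_m}p$ for distinct spherical irreducible factors $K_i$ of $L$. Among all bowties of this shape and all such $p$ and $q$, choose those with the least $m$. We have $m\geq1$, as otherwise $p$ would be an $\Om$--chamber. Set $K:=K_1$, and note that $L\sq K\cup K^\perp$.

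Let $Y$ be the component of $\wh S\sm(K\cup K^\perp)$ containing $b$, with $Y=\emptyset$ if $b\in K^\perp$. If $a\notin Y$, then twisting $Y$ by $w_K$ keeps $A$ and replaces $B$ by $w_KBw_K=L\cup\{w_Kbw_K\}$. Replacing $q$ by $w_Kq\in E$ would then lower $m$. So $a\in Y$, and there is a shortest path
\[ b=x_0,\ x_1,\ \dots,\ x_n=a \]
in $\wh S\sm(K\cup K^\perp)$. Let $\rho$ be a wall with support $K$. It separates $p$ from $q$, hence $ap\in aE$ from $bq\in bE$. We reach a contradiction by showing that $x_iE$ and $x_{i+1}E$ lie on the same side of $\rho$ for each $i$.

Write $x:=x_i$, $y:=x_{i+1}$ and $\Delta:=\langle x,y\rangle$. In the geometric representation of $(W,S)$, the positive root of $\rho$ has negative product with the simple roots of $x$ and $y$, and so with every positive root of $\Delta$. Thus, when the letters of a reduced word in $x$ and $y$ are applied to it in turn, each strictly increases its own coefficient. Therefore
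\begin{equation}\label{eq:support}
\supp(w^{-1}\rho w)=K\cup\supp(w)\qquad\text{for all $w\in\Delta$.}
\end{equation}
In particular, $wE$ lies on one side of $\rho$ for each $w\in\Delta\sm\{1\}$.

Let $w\in\Delta\sm\langle x\rangle$ and set $r:=w^{-1}\rho w$, so that $y\in\supp(r)$. The wall $r$ does not separate $q$ from $xq$. For $i=0$, this holds because $q\in\Ch(x)$. For $i\geq1$, it is Lemma~\ref{lem:side} with $Z=\{x_0,\dots,x_{i-1}\}$ and $u=x$, as $q\in\Ch(Z)$ and $y\notin\partial Z$. So $wE$ and $wxE$ lie on the same side of $\rho$. Using $p$ and the other end of the path, we see likewise that $wE$ and $wyE$ lie on the same side for $w\in\Delta\sm\langle y\rangle$.

The side containing $wE$ is therefore constant on each component of the Cayley graph of $(\Delta,\{x,y\})$ with the identity removed. If $\Delta$ is finite, there is one component and we are done. If $\Delta$ is infinite, there are two components, both infinite. As $\{x,y\}\in\mscr C$, there is an $\{x,y\}$--residue $G$, and $\rho$ does not cross it. The walls $w^{-1}\rho w$ are pairwise distinct by \eqref{eq:support}, so only finitely many of them separate $E$ from $G$. Hence all but finitely many $wE$ lie on the side of $\rho$ containing $G$. Both components give this side, which completes the proof.
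\end{proof}

\end{document}
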